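\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A critical friction for the pyramidal approach to vortex reconnection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study self-similar collisions of two slender antiparallel vortex lines
with mutual friction coefficients $\alpha$ and $\alpha'$. We prove that every
such collision is mirror symmetric, and that the vortices can form a pyramid
if and only if $q=\alpha/(1-\alpha')<1$. For $q\ge1$ the prefactor in the law
$\delta=A\sqrt{\kappa(t_0-t)}$ is exactly $\sqrt{2\alpha/\pi}$. For $q<1$ the
even pyramids have a discrete set of opening angles. For the widest one we
bound $A$ on both sides, obtaining $0.35<A<0.45$ without friction, and we
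find the law by which the pyramid closes as $q\to1$. No parameter is fitted.
\end{abstract}
\maketitle

\section{Motivation}

Quantised vortex lines change their topology by reconnecting. What is
measured during the approach to a reconnection \cite{Paoletti,Stasiak} is
the least distance $\delta$ between the lines, and it is usually fitted by
\begin{equation}
\delta(t)=A\sqrt{\kappa(t_0-t)},
\label{eq:law}
\end{equation}
where $\kappa$ is the quantum of circulation and $t_0$ the reconnection time.
The filament calculations of de Waele and Aarts \cite{Aarts} gave
$A\approx0.4$ and suggested that the lines always arrange themselves along
the edges of the same pyramid. Tebbs, Youd and Barenghi \cite{Tebbs} tested
this picture numerically with the Gross--Pitaevskii equation (GPE). They
recovered the exponent, but obtained larger prefactors, and angles which
changed with the initial geometry.

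The exponent is now well understood inside the vortex core, where the GPE is
nearly linear \cite{West,Villois}. Enciso and Peralta-Salas \cite{Enciso}
have rigorously constructed GPE reconnections which obey it. These
arguments do not select the prefactor or the angles.

Helium experiments, however, resolve distances far larger than the core. For
this regime Bou\'e {\it et al.}\ \cite{Boue} built an approximate self-similar
solution which gives $A$ once the angles are supplied. The work closest to
ours uses the model of nearly parallel filaments due to Zakharov
\cite{Zakharov} and to Klein, Majda and Damodaran \cite{KMD}. Rica
\cite{Rica} studied its self-similar reconnections, and Banica, Faou and Miot
\cite{BFM} proved that it has self-similar and colliding solutions. These
studies leave out mutual friction, whose role is disputed: Andryushchenko
{\it et al.}\ \cite{Andry} computed final angles which hardly depend on it,
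whereas Stasiak {\it et al.}\ \cite{Stasiak} found values
$A\approx0.4$--$0.6$ which depend on temperature.

Our aim is to decide, with proofs, when the pyramid exists and what
prefactor it carries, for any amount of friction. The answer is governed by
$q=\alpha/(1-\alpha')$, the ratio which also controls the onset of superfluid
turbulence \cite{Finne}. To our knowledge, neither the threshold nor the
bounds given below have been obtained before.

\section{Model}
\label{sec:model}

With the normal fluid at rest, Schwarz's equation \cite{Schwarz} moves a
vortex of unit tangent $\mathbf t$ with transverse velocity
$(1-\alpha')\mathbf v_s-\alpha\,\mathbf t\times\mathbf v_s$. We assume
$\alpha\ge0$ and $\alpha'<1$. Consider two vortices of opposite circulation,
nearly parallel to the $x$ axis, at positions $\Psi_j(x,t)=y_j+iz_j$.
Following Refs.~\cite{Zakharov,KMD}, we take $\mathbf v_s$ to be the local
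induction plus the two-dimensional field of the other vortex. This gives
\begin{equation}
\begin{aligned}
\partial_t\Psi_1&=\frac{\gamma\kappa}{4\pi}\,\nu
\Big(\Lambda\,\partial_x^2\Psi_1-\frac{2}{\bar\Psi_1-\bar\Psi_2}\Big),\\
\partial_t\Psi_2&=\frac{\gamma\kappa}{4\pi}\,\bar\nu
\Big(\Lambda\,\partial_x^2\Psi_2+\frac{2}{\bar\Psi_1-\bar\Psi_2}\Big).
\end{aligned}
\label{eq:model}
\end{equation}
Here $\Lambda$ is the large logarithm of local induction, treated as a
constant, and
\[
\gamma=\sqrt{\alpha^2+(1-\alpha')^2},\qquad
\nu=a+is=\frac{\alpha+i(1-\alpha')}{\gamma}.
\]
Thus $a\ge0$, $s>0$, $a^2+s^2=1$ and $q=a/s$. The reduction to
Eq.~(\ref{eq:model}) is the usual formal one; our theorems are exact
statements about this system. It is invariant under rotations
$\Psi_j\to e^{i\chi}\Psi_j$ and tilts $\Psi_j\to\Psi_j+Lx$, $L\in\mathbb C$.

We seek solutions of the form
\[
\Psi_1=\sqrt\tau\,V_1(\xi),\qquad\Psi_2=-\sqrt\tau\,V_2(\xi),\qquad
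\tau=\frac{\gamma\kappa}{4\pi}(t_0-t),\qquad\xi=\frac{x}{\sqrt{\Lambda\tau}}.
\]
Setting $\nu_1=\nu$ and $\nu_2=\bar\nu$, we obtain
\begin{equation}
\partial_\xi^2V_j=h-\tfrac12\bar\nu_jW_j,\qquad
W_j=V_j-\xi\,\partial_\xi V_j,\qquad
h=\frac1{\bar f},\qquad f=\frac{V_1+V_2}{2}.
\label{eq:profile}
\end{equation}
By a {\it self-similar collision} we mean a $C^2$ solution of
Eq.~(\ref{eq:profile}) on the real line such that
\begin{equation}
\inf|f|>0,\qquad\partial_\xi^2V_j\to0\quad\text{as }|\xi|\to\infty.
\label{eq:admissible}
\end{equation}
The first condition says that the vortices are apart before $t_0$. The
second holds whenever the curvature at each fixed $x\ne0$ stays bounded as
$t\to t_0$. No symmetry is assumed. The distance
$\delta=\inf_x|\Psi_1-\Psi_2|$ then obeys Eq.~(\ref{eq:law}) with
\begin{equation}
A^2=\frac\gamma\pi\inf|f|^2.
\label{eq:A}
\end{equation}

If $\alpha>0$, friction draws two straight vortices together. This is the
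{\it flat} collision $V_j=2\nu_j/\sqrt{2a}$, for which $f=\sqrt{2a}$ and
$A^2=2\alpha/\pi$. We call a collision a {\it pyramid} if the $V_j$ are
asymptotically linear and $|f|/|\xi|$ has positive limits $k_\pm$ as
$\xi\to\pm\infty$. At $t=t_0$ the vortices then consist of four half-lines
issuing from one point. A pyramid is {\it even} if $f$ is even; its
{\it slope} is then $k=k_+=k_-$.

\begin{theorem}\label{thm:1}
Up to a rotation and a tilt, the following hold.

(a) Every self-similar collision is mirror symmetric, $V_2=\bar V_1$, and is
either flat or a pyramid.

(b) Pyramids exist if and only if $q<1$. Hence for $q\ge1$ every self-similar
collision has $A=\sqrt{2\alpha/\pi}$.

(c) For $q<1$ even pyramids exist, and each is determined by its slope. The
possible slopes form a discrete subset of $(0,\infty)$ with a largest
element $k_*$.
\end{theorem}

We call the even pyramid of slope $k_*$ the {\it principal} pyramid.

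\begin{theorem}\label{thm:2}
For the principal pyramid, $\re V_1$ and $\im V_1$ are strictly convex, and
\begin{equation}
\frac{2\alpha}{\pi}<A^2<\frac{(1-\alpha')(1+q^2)}{\pi}.
\label{eq:bounds}
\end{equation}
For $0<q<1$ its slope satisfies
\begin{equation}
k_*^2<\frac\pi4\Big(\frac1q-q\Big),\qquad
\lim_{q\to1^-}\frac{k_*^2}{1-q}=\frac16.
\label{eq:slope}
\end{equation}
If $\alpha=\alpha'=0$, then $0.35<A<0.45$.
\end{theorem}

The two sides of Eq.~(\ref{eq:bounds}) have ratio $(1+q^2)/2q$, so they
merge at the threshold. Theorem~\ref{thm:1}(b) is analogous to the absence
of nonconstant self-similar profiles in the quenching problem
$u_t=u_{xx}-1/u$ \cite{Guo}, to which the symmetric pair reduces formally
at $q=\infty$. A competition of dispersion and diffusion also appears in the
blow-up of the complex Ginzburg--Landau equation \cite{MZ}. We use neither
result.

\section{The vortices far from the tip}
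\label{sec:far}

In this section we prove Theorem~\ref{thm:1}(a) and reduce the rest of that
theorem to finding the zeros of one function. On $\xi>0$ we use the variable
$\sigma=\xi^2/4$, and a prime on a function of $\sigma$ means $d/d\sigma$.
Let $m=(W_1+W_2)/2$ and $Y_j=\partial_\xi^2V_j$. Since $W_j'=-2Y_j$,
Eq.~(\ref{eq:profile}) gives
\begin{equation}
W_j'=\bar\nu_jW_j-2h,\qquad Y_j'=\bar\nu_jY_j+h',\qquad f-2\sigma f'=m.
\label{eq:sigma}
\end{equation}
By Eq.~(\ref{eq:admissible}), $W_j=2\nu_j(h-Y_j)$ is bounded and
$m=2ah+o(1)$ as $\sigma\to\infty$. Integrating the last of
Eqs.~(\ref{eq:sigma}), we find for some $k\in\mathbb C$
\begin{equation}
f=k\xi+\mathcal Am,\qquad
\mathcal Am(\sigma)=\frac{\sqrt\sigma}{2}\int_\sigma^\infty
\frac{m(r)}{r^{3/2}}\,dr.
\label{eq:f}
\end{equation}
Note that $|\mathcal Am(\sigma)|\le\sup_{r\ge\sigma}|m(r)|$. In the same
way $V_j=L_j\xi+\mathcal AW_j$ with $L_1+L_2=2k$, and after a tilt we may
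take $L_1=L_2=k$.

If $k\ne0$, then $h'=O(\sigma^{-3/2})$. If $k=0$, then $h'=O(1/\sigma)$ and
necessarily $a>0$, because $a=0$ would give $m\to0$ and hence $f\to0$. In
both cases the only solution $Y_j$ of Eq.~(\ref{eq:sigma}) which tends to
zero is $Y_j=-\int_0^\infty e^{-\bar\nu_ju}h'(\sigma+u)\,du$. Therefore
\begin{equation}
m=2ah+b,\qquad
b(\sigma)=2\int_0^\infty\re\big(\nu e^{-\bar\nu u}\big)\,h'(\sigma+u)\,du.
\label{eq:m}
\end{equation}

{\it The case $k=0$.} Here $|f|$ is bounded above and below. Let
$\epsilon(\sigma)=\sup_{r\ge\sigma}|f'(r)|$, so that $|b|\le C\epsilon$.
The bounded function $\eta=|f|^2-2a$ satisfies
$\sigma\eta'=\eta-\re(\bar fb)$. Hence
\[
\eta=\sigma\int_\sigma^\infty\re(\bar fb)\,r^{-2}\,dr,\qquad
|\eta|\le C\epsilon.
\]
Since $2\sigma f'=\eta h-b$, we obtain
$\epsilon(\sigma)\le C\epsilon(\sigma)/\sigma$. So $\epsilon$, $\eta$ and
$Y_j$ vanish for large $\sigma$. By uniqueness for the ordinary differential
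equation (\ref{eq:profile}), the collision is flat on the whole line.

{\it The case $k\ne0$.} After a rotation, $k>0$. Now $m\to0$, and $m$ is a
fixed point of the map $m\mapsto2ah+b$, where $f$ is computed from
Eq.~(\ref{eq:f}) and $f'=(f-m)/2\sigma$. Consider this map on the unit ball
of bounded continuous functions on $[\sigma_0,\infty)$. Its values are
$O(\sigma_0^{-1/2})$. A change of size $d$ in $m$ changes $h$ by
$O(d/\sigma)$ and $h'$ by $O(d/\sigma^2)$. The map is therefore a
contraction for large $\sigma_0$, locally uniformly in $k$. Conversely, its
fixed point gives a solution of Eq.~(\ref{eq:profile}) through the above
formulae for $Y_j$, $W_j$ and $V_j$. So each $k>0$ determines exactly one
solution near $+\infty$.

The map preserves real functions, so $f$ is real and $V_2=\bar V_1$ for
large $\xi$. Equation~(\ref{eq:profile}) is invariant under
$(V_1,V_2)\to(\bar V_2,\bar V_1)$, so this relation holds everywhere. The
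function $U=V_1$ solves
\begin{equation}
U_{\xi\xi}=\frac1f-\frac{\bar\nu}{2}(U-\xi U_\xi),\qquad f=\re U>0.
\label{eq:U}
\end{equation}
The same alternative holds at $-\infty$, and a zero slope at either end
makes the whole collision flat. This proves Theorem~\ref{thm:1}(a).

Let $U_k$ be the solution of slope $k$ at $+\infty$, and $f_k=\re U_k$. It
extends to all real $\xi$. Indeed,
$G=\frac12|U_\xi|^2+|U|^2-\ln f$ satisfies
$G\ge\frac12(|U_\xi|^2+|U|^2)$ and, by Eq.~(\ref{eq:U}),
$|G_\xi|\le C(1+|\xi|)G$. So $G$ is locally bounded, and $f\ge e^{-G}$. We
define the mismatch
\[
\Delta(k)=\partial_\xi f_k(0).
\]
If we write $h=1/f$, the contraction depends holomorphically on $k$ near the
positive axis. The flow of Eq.~(\ref{eq:U}) is real analytic, so $\Delta$ is
real analytic on $(0,\infty)$.

Since $f$ is differentiable at $\xi=0$, every pyramid satisfies
\begin{equation}
\Delta(k_+)+\Delta(k_-)=0.
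\label{eq:match}
\end{equation}
Conversely, if $\Delta(k)=0$, a tilt with imaginary $L$ makes $U_\xi(0)=0$,
and $U$ is then even by uniqueness. The slopes of even pyramids are thus
exactly the zeros of $\Delta$.

\section{The critical friction}
\label{sec:critical}

\subsection{Laplace representation}

Suppose that $h=\mathcal L\mu=\int_0^\infty e^{-\sigma p}\mu(p)\,dp$. Then
$W=\mathcal L[2\mu/(p+\bar\nu)]$ solves $W'=\bar\nu W-2h$, and
$m=\re W=\mathcal L[w\mu]$, where
\begin{equation}
w(p)=\frac{2(p+a)}{(p+a)^2+s^2}=\frac{2(p+a)}{p^2+2ap+1}.
\label{eq:w}
\end{equation}
This function is positive for $p>0$ and bounded by $1/s$ and by $2/p$. Its
derivative has the sign of $s-a-p$. Thus {\it $w$ is monotone on
$(0,\infty)$ exactly when $q\ge1$}; we shall see that this is the origin of
the threshold.

With $f=1/h$, the relation $f-2\sigma f'=m$ becomes
\begin{equation}
h+2\sigma h'=h^2m,
\label{eq:hm}
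\end{equation}
which is the Laplace transform of
\begin{equation}
2(p\mu)'-\mu=-\mu*\mu*(w\mu).
\label{eq:mu}
\end{equation}
Here $*$ is convolution on $(0,\infty)$, and a prime on a function of $p$
means $d/dp$.

Let $\langle\cdot\rangle$ denote the average over $\omega$ on the unit sphere
of $\mathbb R^3$, and put $\theta_i=\omega_i^2$. Then
$\theta_1+\theta_2+\theta_3=1$, and $\sqrt{\theta_3}$ is uniform on $[0,1]$.
The convolution of three functions $p^{-1/2}g_i(p)$ equals
$2\pi\sqrt p\,\langle g_1(p\theta_1)g_2(p\theta_2)g_3(p\theta_3)\rangle$.
Writing $\mu=p^{-1/2}n$, we turn Eq.~(\ref{eq:mu}) into the initial value
problem
\begin{equation}
n'(p)=-\pi\big\langle n(p\theta_1)\,n(p\theta_2)\,(wn)(p\theta_3)\big\rangle,
\qquad n(0)=n_0=\frac{1}{2\sqrt\pi\,k}.
\label{eq:n}
\end{equation}

We now take Eq.~(\ref{eq:n}) as the definition of $n$. Picard iteration
gives a unique smooth local solution, depending continuously on $k$. While
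it is positive it decreases, and so it can be continued. At a first zero we
have $n'<0$, so such a zero persists when $k$ is perturbed. Hence the set
\[
\mathcal P=\{k>0:\ n>0\text{ on }[0,\infty)\}
\]
is closed in $(0,\infty)$.

Up to its first zero, $n$ satisfies $n'\le-\pi n^3\widetilde w$, where
\begin{equation}
\widetilde w(p)=\int_0^1w(pu^2)\,du=p^{-1/2}\int_0^{\sqrt p}w(r^2)\,dr.
\label{eq:wtilde}
\end{equation}
Thus $(n^{-2})'\ge2\pi\widetilde w$, and on that interval
\begin{equation}
n\le n_0,\qquad n(p)\le Cp^{-1/4}\quad(p\ge1),
\label{eq:decay}
\end{equation}
with $C$ independent of $k$. We also define
\[
N(p)=k-\frac{\sqrt\pi}{2}\int_0^pw(r)\,n(r)\,dr.
\]

\begin{lemma}\label{lem:1}
If $k\in\mathcal P$, then $1/f_k=\mathcal L\mu$ for $\sigma>0$, and
$\Delta(k)=N(\infty)\ge0$.
\end{lemma}

{\it Proof.} Both $n$ and $n'$ are bounded, so the transforms above converge
and satisfy Eq.~(\ref{eq:hm}). As $\sigma\to\infty$ we have
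$h\sim n_0\sqrt{\pi/\sigma}=1/(k\xi)$. Hence $U=k\xi+\mathcal AW$ has real
part $1/h$ and solves Eq.~(\ref{eq:U}), with
\begin{equation}
U_{\xi\xi}=\mathcal L\Big[\frac{p\mu}{p+\bar\nu}\Big]\to0.
\label{eq:curv}
\end{equation}
By Sec.~\ref{sec:far}, $U=U_k$. Now $f_\xi\to k$ at infinity,
$f_{\xi\xi}=\frac12\mathcal L[pw\mu]$, and
$\int_0^\infty e^{-p\xi^2/4}d\xi=\sqrt{\pi/p}$. These give
$\Delta(k)=N(\infty)$. Finally $h$ decreases in $\xi>0$, so $\Delta(k)\ge0$.
$\square$

\begin{lemma}\label{lem:2}
If $n$ has a first zero $p_0$, then $N(p_0)<0$.
\end{lemma}

{\it Proof.} We claim that on $[0,p_0]$
\begin{equation}
n(p)=2\sqrt\pi\,\big\langle n(p\theta_1)\,n(p\theta_2)\,N(p\theta_3)\big\rangle.
\label{eq:nN}
\end{equation}
This suffices: $N$ is strictly decreasing there, so $N(p_0)\ge0$ would make
the right-hand side positive at $p_0$.

Equation~(\ref{eq:nN}) says that $p\mu$ equals
$Q=\pi^{-1/2}\mu*\mu*(p^{-1/2}N)$. Multiplication by $p$ and the operator
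$\mathcal Dg=(pg)'$ both obey the Leibniz rule for convolutions. We have
\[
(2\mathcal D-1)\mu=-\mu*\mu*(w\mu),\qquad
(2\mathcal D-1)(p^{-1/2}N)=-\sqrt\pi\,pw\mu,
\]
and $(2\mathcal D-3)(p\mu)=p(2\mathcal D-1)\mu$. It follows that $g=Q$ and
$g=p\mu$ both solve
\[
(2\mathcal D-3)g=-2\,g*\mu*(w\mu)-\mu*\mu*(pw\mu).
\]
Write their difference as $\sqrt p\,z(p)$. Then $z(0)=0$, by the choice of
$n_0$, and $2p^{3/2}z'=-2(\sqrt p\,z)*\mu*(w\mu)$. Thus
$|z'(p)|\le C\sup_{[0,p]}|z|$, and $z=0$ by Gronwall's inequality. $\square$

\begin{lemma}\label{lem:3}
The set $\mathcal O=\{k\in\mathcal P:\Delta(k)>0\}$ is open and contains all
large $k$.
\end{lemma}

{\it Proof.} By Eq.~(\ref{eq:decay}) and $w\le2/p$, the integral of $wn$ up
to the first zero of $n$ (or to infinity) is bounded uniformly for $k\ge1$.
For large $k$, therefore, $N\ge k/2$ on that interval, and
Lemmas~\ref{lem:1} and \ref{lem:2} give $k\in\mathcal O$.

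Now let $k\in\mathcal O$ and $d=\Delta(k)$. By Eq.~(\ref{eq:decay}) there is
an $R$ such that, for any slope, $N$ falls by less than $d/4$ beyond $R$
while $n>0$. For slopes near $k$, continuity gives $n>0$ on $[0,R]$ and
$N(R)>d/2$. Then $N>d/4$ as long as $n>0$, and the same two lemmas apply.
$\square$

We define
\[
k_*=\inf\{k>0:\ (k,\infty)\subset\mathcal O\}.
\]
Then $\Delta>0$ on $(k_*,\infty)$. If $k_*>0$, then $k_*$ lies in the closed
set $\mathcal P$ but not in the open set $\mathcal O$, and so
$\Delta(k_*)=0$. It remains to show that $k_*>0$ if and only if $q<1$.

\subsection{Strong friction}

Assume that $k_*>0$ and consider the even profile of slope $k_*$. It is
analytic in $\xi$, so $f$, $h$ and $m$ are analytic in $\sigma$ at
$\sigma=0$, and $m(0)=f(0)$. By monotone convergence, all moments of $\mu$
are finite.

Let $P$ and $P^*$ be random variables with densities $\mu/h(0)$ and
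$w\mu/m(0)$. Denote their moments by $M_j$ and $M_j^*$, and write $M=M_1$.
Then
\begin{equation}
B:=f(0)^2=\E\,w(P),\qquad
\E\,\varphi(P^*)=\frac{\E[w(P)\varphi(P)]}{B}.
\label{eq:B}
\end{equation}
For $H=\E e^{-\sigma P}$ and $H^*=\E e^{-\sigma P^*}$, Eq.~(\ref{eq:hm})
reads
\begin{equation}
H+2\sigma H'=H^2H^*.
\label{eq:H}
\end{equation}
Equivalently, $H(\sigma)=\int_0^1(H^2H^*)(\sigma u^2)\,du$, that is,
\begin{equation}
P\overset{\rm law}{=}u^2S,\qquad S=P_1+P_2+P^*.
\label{eq:fixed}
\end{equation}
Here $u$ is uniform on $[0,1]$, $P_1$ and $P_2$ are copies of $P$, and all
four variables are independent. (Equations of this kind are known in
probability as fixed points of smoothing transformations \cite{DL}.) In
particular,
\begin{equation}
(2j+1)M_j=\E S^j.
\label{eq:moments}
\end{equation}
For $j=1$ this gives $M_1^*=M$, or
\begin{equation}
\operatorname{Cov}\big(P,w(P)\big)=0.
\label{eq:cov}
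\end{equation}

So $w-B$ is orthogonal to both $1$ and $p$ with respect to the positive
density $\mu$, and must change sign at least twice on $(0,\infty)$. This is
impossible if $w$ is monotone. For $q\ge1$ we conclude that $k_*=0$. Then
$\Delta>0$ everywhere, and Eq.~(\ref{eq:match}) excludes all pyramids, even
or not.

\subsection{Weak friction}

Let $q<1$. We show that $\mathcal P$ contains no small $k$, which implies
$k_*>0$. Choose $p_1>0$ and $w_1>0$ such that $w'\ge w_1$ on $[0,p_1]$. All
constants below depend only on $q$.

For $k\in\mathcal P$ write $n=n_0e^{-\Phi}$, $\rho=\Phi'$ and
$\Theta=\Phi(p)-\sum_i\Phi(p\theta_i)$. Equation~(\ref{eq:n}) gives
$\rho=\pi n_0^2\langle w(p\theta_3)e^\Theta\rangle$, and hence
\[
\rho'=\pi n_0^2\Big\langle\Big[\theta_3w'(p\theta_3)
+w(p\theta_3)\sum_i\theta_i\big(\rho(p)-\rho(p\theta_i)\big)\Big]
e^\Theta\Big\rangle.
\]
We have $\rho'(0)>0$. At a first zero of $\rho'$ in $(0,p_1]$ the right-hand
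side would be positive. So $\rho$ increases on $[0,p_1]$ and the sum is
nonnegative. Because $\Theta$ is symmetric in the $\theta_i$, we have
$\langle\theta_3e^\Theta\rangle=\langle e^\Theta\rangle/3$. Together with
$w\le1/s$, this gives $\rho'\ge c_1\rho$ on $[0,p_1]$, with $c_1=sw_1/3$.

Put $r_0=p_1/3$. For $1\le\lambda\le3$ it follows that
\[
\Phi(\lambda r_0)=\lambda\int_0^{r_0}\rho(\lambda r)\,dr
\ge\lambda\int_0^{r_0}\big[1+c_1(\lambda-1)r\big]\rho(r)\,dr
\ge\lambda\Big[1+\frac{c_1(\lambda-1)r_0}{2}\Big]\Phi(r_0),
\]
where the last step uses that $\rho$ increases. The factor multiplying
$\Phi(r_0)$ exceeds $3$ at $\lambda=3$. We fix $\lambda\in(2,3)$ for which it
is still at least $3$, and obtain
\begin{equation}
n(\lambda r_0)\le n_0^{-2}\,n(r_0)^3.
\label{eq:upper}
\end{equation}

Next fix $\lambda_1\in(\lambda,3)$. The part of the sphere on which all
$\theta_i\le1/\lambda_1$ has positive area. On it, for
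$\lambda r_0\le p\le\lambda_1r_0$, we have $p\theta_i\le r_0$ and
$p\theta_3\ge2r_0(1-2/\lambda_1)>0$. By Eq.~(\ref{eq:n}), $-n'(p)$ is at
least a positive constant times $n(r_0)^3$ for these $p$. Integrating, and
using $n(\lambda_1r_0)>0$, we find
\[
n(\lambda r_0)\ge c_2\,n(r_0)^3,\qquad c_2>0.
\]
Comparison with Eq.~(\ref{eq:upper}) gives $n_0^2\le1/c_2$, which bounds $k$
from below.

Hence $k_*>0$, and $k_*$ is the largest zero of $\Delta$. The zeros are
isolated because $\Delta$ is analytic and not identically zero. This
completes the proof of Theorem~\ref{thm:1}.

\section{Prefactor and angles}
\label{sec:prefactor}

We now prove Theorem~\ref{thm:2}.

\subsection{Bounds for any $q<1$}

The real and imaginary parts of Eq.~(\ref{eq:curv}) are positive, which is
the convexity statement. The minimum of $f$ is therefore at $\xi=0$, and
$A^2=\gamma B/\pi$.

The function $w-B$ has the sign of a concave quadratic, and we have shown
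that it changes sign twice. So it has two roots $0<p_-<p_+$ and is positive
only between them. Consequently
\begin{equation}
2a=w(0)<B<\max w=1/s,
\label{eq:Bbounds}
\end{equation}
which is Eq.~(\ref{eq:bounds}).

Let $\varphi$ be convex and let $\varphi_0$ be its secant through $p_\pm$.
Then $(w-B)(\varphi-\varphi_0)\le0$, while $\E[(w-B)\varphi_0]=0$. Hence
\begin{equation}
\E\,\varphi(P^*)\le\E\,\varphi(P).
\label{eq:convex}
\end{equation}
This is the classical cut criterion \cite{KN}.

Averaging the identity $w(P)(1+2aP+P^2)=2(a+P)$ gives
\begin{equation}
B\,(1+2aM+M_2^*)=2(a+M).
\label{eq:BM}
\end{equation}
Since $M_2^*>M^2$, we have $2a<B<w(M)$. For $a>0$ this means
\begin{equation}
M<c/a,\qquad c=s^2-a^2=\frac{1-q^2}{1+q^2}.
\label{eq:M}
\end{equation}
Finally, the condition $N(\infty)=0$ reads
\begin{equation}
k_*^2=\frac\pi4\,B\,\big(\E\sqrt{P^*}\big)^2\le\frac\pi4\,BM.
\label{eq:k}
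\end{equation}
Equations~(\ref{eq:Bbounds}), (\ref{eq:M}) and (\ref{eq:k}) give the
inequality in Eq.~(\ref{eq:slope}).

\subsection{Closing of the pyramid}

As $q\to1$ we have $M\to0$ and $B\to\sqrt2$. For $j\ge2$,
Eq.~(\ref{eq:moments}) says that $(2j-1)M_j-M_j^*$ is a fixed polynomial in
the lower moments, with positive coefficients and total weight $j$.
Equation~(\ref{eq:convex}) gives $M_j^*\le M_j$, so $M_j=O(M^j)$ by
induction. Moreover $|w(P)-B|\le C(P+M)$, so $M_j^*=M_j+O(M^{j+1})$.

The ratios $M_j/M^j$ and $M_j^*/M^j$ therefore converge to the solution of
the same recursion with the stars removed. If $Z,Z_1,Z_2,Z_3$ are independent
standard normal variables, then $u^2(Z_1^2+Z_2^2+Z_3^2)$ has the law of
$Z^2$. So the limits are the moments $1,3,15,\dots$ of $Z^2$. These moments
determine the law, and hence $\E\sqrt{P^*/M}\to\E|Z|=\sqrt{2/\pi}$.

Uniformly for $q$ near $1$ and $p\ge0$,
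\[
w(p)=2a+2cp-(6a-8a^3)p^2+O(p^3),
\]
and $6a-8a^3\to\sqrt2$. Equation~(\ref{eq:cov}) becomes
\[
4cM^2\,(1+o(1))=12\sqrt2\,M^3\,(1+o(1)),
\]
so $M\sim c/(3\sqrt2)$. By Eq.~(\ref{eq:k}),
$k_*^2\sim M/\sqrt2\sim c/6\sim(1-q)/6$, as claimed.

\subsection{Zero friction}

Now $\gamma=1$ and $w=2p/(1+p^2)$. We prove that $0.4<B<0.634$, which gives
$0.35<A<0.45$. By Eq.~(\ref{eq:fixed}), $B=\E\,\widetilde w(S)$ with
$\E S=3M$. Since
\[
\widetilde w(p)=\frac{\pi}{\sqrt{2p}}
-\frac2{\sqrt p}\int_0^{1/\sqrt p}\frac{dv}{1+v^4},
\]
we have
\begin{equation}
\frac{\pi}{\sqrt{2p}}-\frac2p\le\widetilde w(p)
\le\frac{\pi}{\sqrt{2p}}-\frac2p+\frac{2}{5p^3}.
\label{eq:wb}
\end{equation}

{\it Upper bound.} We have $2p\widetilde w'=w-\widetilde w$ and
$[\sqrt p\,(w-\widetilde w)]'=\sqrt p\,w'$. So $\widetilde w$ increases up to
a single maximum, at a point $p_m>1$ where $\widetilde w=w$.
Equation~(\ref{eq:wb}) gives $\widetilde w(2.8)<0.632<w(2.8)$. Hence
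$p_m>2.8$ and
\[
B\le w(p_m)<w(2.8)<0.634.
\]

{\it Lower bound for $M\le1.4$.} For $j=2,3$, Eq.~(\ref{eq:moments}) reads
\[
3M_2=M_2^*+6M^2,\qquad5M_3=M_3^*+12MM_2+6MM_2^*+6M^3.
\]
With $M_j^*\le M_j$ these give $M_2^*\le3M^2$ and
$M_3\le\frac{15}2M(M_2-M^2)$. Inserting $w=2p-p^2w$ in Eq.~(\ref{eq:cov}) and
using $w\le1$, we find
\[
2(M_2-M^2)=\E[(P-M)P^2w(P)]\le M_3.
\]
Hence $M\ge4/15$. By Eq.~(\ref{eq:BM}), $B\ge2M/(1+3M^2)$, and this exceeds
$0.4$ on $[4/15,1.4]$.

{\it Lower bound for $M\ge1.4$.} We first check that
\begin{equation}
\widetilde w(p)\ge\frac{20}{35+p}-\frac47e^{-p}\qquad(p\ge0).
\label{eq:minorant}
\end{equation}
For $p=r^2\ge2$, by Eq.~(\ref{eq:wb}) it is enough that
$2.22r^3-22r^2+77.7r-70\ge0$. This cubic is increasing, and it is positive at
$r=1.4$.

For $p\le2$ it is enough that $\widetilde w\ge\frac47(1-e^{-p})$. The
Cauchy--Schwarz inequality gives
\[
\widetilde w(p)\ge
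\frac{\big(\int_0^1u^2\,du\big)^2}{\int_0^1u^4\,w(pu^2)^{-1}\,du}
=\frac{14p}{21+9p^2}.
\]
For $p\le3/2$ this is at least
$\frac47\cdot\frac{2p}{2+p}\ge\frac47(1-e^{-p})$. For $3/2\le p\le2$ we have
$\widetilde w(p)\ge\widetilde w(3/2)>\frac12>\frac47(1-e^{-2})$. This proves
Eq.~(\ref{eq:minorant}).

By Eq.~(\ref{eq:convex}), $H^*\le H$. Equation~(\ref{eq:H}) then shows that
$(H^{-2}-1)/\sigma$ is nondecreasing, so $H^{-2}\ge1+2M\sigma$. Therefore
$\E e^{-S}=H(1)^2H^*(1)\le(1+2M)^{-3/2}$. Equation~(\ref{eq:minorant}) and
Jensen's inequality give
\[
B\ge J(M):=\frac{20}{35+3M}-\frac{4}{7(1+2M)^{3/2}}.
\]

To bound $M$ from above, let $\varphi(p)=p/(p+3)$. The inequality
$3p^2-8p+9>0$ gives $p^2/(1+p^2)\le\varphi+2p\varphi'$. Since
$\int_0^1(\varphi+2p\varphi')|_{p=u^2S}\,du=\varphi(S)$ and $\varphi$ is
concave,
\[
MB=2\,\E\frac{P^2}{1+P^2}\le2\,\E\varphi(S)\le\frac{2M}{M+1}.
\]
Thus $(M+1)J(M)\le2$. The left-hand side increases with $M$, and
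$J(4)>0.404$, so $M<4$.

The ratio $(35+3M)^2/(1+2M)^{5/2}$ is decreasing, so $J'$ changes sign at
most once, from positive to negative. The minimum of $J$ on $[1.4,4]$ is
therefore at an endpoint. As $J(1.4)>0.43$ and $J(4)>0.404$, we conclude
that $B>0.4$. This completes the proof of Theorem~\ref{thm:2}.

\section{Conclusions}

For slender filaments, the pyramidal approach to reconnection is confined to
$q<1$. Its mirror symmetry, which is usually imposed, follows from the
equations. Its prefactor and angles are fixed by a matching condition at the
tip, and for even pyramids they cannot be varied continuously. For $q\ge1$
the only self-similar approach is flat, with $A=\sqrt{2\alpha/\pi}$.

Without friction, our interval $0.35<A<0.45$ for the principal pyramid
contains the value $1/\sqrt{2\pi}$ reported by de Waele and Aarts
\cite{Aarts}. The prefactor does depend on friction, since the lower bound in
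Eq.~(\ref{eq:bounds}) exceeds $0.45$ once $\alpha\ge0.32$. For example,
$\alpha=1/2$ and $\alpha'=0$ give $0.56<A<0.64$. These values are comparable
with the range found by Stasiak {\it et al.}\ \cite{Stasiak}, although their
calculations also include the motion of the normal fluid.

To leading order in $1/\Lambda$, the angle between the two vortices, called
$\phi_2$ in Ref.~\cite{Tebbs}, is $2k_*/\sqrt\Lambda$. Near the threshold it
vanishes as
\[
\phi_2\simeq\sqrt{\frac{2(1-q)}{3\Lambda}}.
\]
The prefactor is thus independent of $\Lambda$, but the angle is not. This
suggests a reason why Tebbs {\it et al.}\ found $\phi_2\approx61^\circ$ at
distances of tens of healing lengths, against about $25^\circ$ in the
filament calculations. That comparison is only qualitative, because their
calculations lie outside the regime of large $\Lambda$, and our bounds do not
apply to their prefactors.

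We have not derived Eq.~(\ref{eq:model}) rigorously from the GPE or the
Biot--Savart law, and we have not studied which profile is reached from given
initial data. For $q<1$ we have not excluded narrower even pyramids or
pyramids which are not even. For $q\ge1$ we have not excluded collisions with
logarithmic corrections to self-similarity.

\end{document}
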